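# The isomorphism problem for complete Pick algebras of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the multiplier algebras of all complete Nevanlinna–Pick Dirichlet series kernels up to isometric isomorphism. The frequencies are arbitrary and may be infinite in number. We also classify these algebras up to algebraic isomorphism whenever the frequencies generate a group of finite rank. For finitely many frequencies, two such algebras are isomorphic if and only if their multiplier varieties, which may be singular, are biholomorphic. This condition is decided by one irreducible factor of an explicit polynomial.

## 1. Introduction

### Setting

By [MS] and [ADS1, Theorem 3.2], the nonconstant normalized complete Nevanlinna–Pick (CNP) Dirichlet series kernels are the kernels

$$K(s,u)=\frac1{1-\sum_{a\in A}b_a a^{-s-\bar u}}=\sum_{n\in S}w_n n^{-s-\bar u},\qquad \operatorname{Re}s,\ \operatorname{Re}u>\sigma_0 .$$

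Here $A\subseteq\{2,3,\dots\}$ is a nonempty set of $d\le\infty$ *frequencies*, $b_a>0$, and $\sigma_0$ is chosen with $\sum b_aa^{-2\sigma_0}<1$. The set $S\ni1$ is the multiplicative monoid generated by $A$. Let $\Gamma\subseteq\mathbb Q_{>0}$ be the group generated by $A$. It is free abelian, and its rank $r$ is the *rank* of $K$.

The Hilbert space $H$ of $K$ has the orthogonal basis $e_n=n^{-s}$, $n\in S$, with $\|e_n\|^2=1/w_n$. Let $M$ be its multiplier algebra. Let $V$ be its *multiplier variety*: the smallest common zero set of Drury–Arveson multipliers in the unit ball of $\ell^2(A)$ that contains the points $(\sqrt{b_a}\,a^{-s})_a$. Primed symbols refer to a second kernel $K'$.

"Multiplicative" means completely multiplicative with value $1$ at $1$, and "additive" means completely additive. Let $\Lambda$ be the set of multiplicative functions $S\to(0,\infty)$. The *symbol* of $K$ is the series $P=\sum b_ae_a$, and we write $P(x)=\sum b_ax(a)$ for multiplicative $x\geq 0$.

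A *monomial change* is a pair $(\theta,\lambda)$, where $\theta:S\to S'$ is a monoid isomorphism and $\lambda\in\Lambda$. It pulls $P'$ back to

$$P'_{\theta,\lambda}=\sum_{n\in\theta^{-1}(A')}\frac{b'_{\theta(n)}}{\lambda(n)}\,e_n .$$

The weights belonging to this symbol are $w'_{\theta(n)}/\lambda(n)$.

### Previous results

Ahmed, Das and Sahu [ADS1] asked when $M$ and $M'$ are isometrically or algebraically isomorphic. The known answers are as follows.

* McCarthy and Shalit [MS] determined when $M$ is isometrically isomorphic to the Drury–Arveson multiplier algebra $\mathcal M_d$.
* The best isometric classification is [ADS2, Theorems A and B]. It assumes that $d<\infty$ and that the kernels are *integrally generated*, meaning that $S$ is freely generated by a proper subset of $A$. Then $V$ is a smooth graph. The algebras are isometrically isomorphic exactly when the varieties differ by a coordinate permutation, and every ball automorphism between the varieties is unitary.
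* The algebraic problem was solved in [ADS1, Theorem C] for integrally generated kernels with exactly one dependent frequency.
* For homogeneous varieties in finite dimensions, the algebras are isomorphic exactly when the varieties are biholomorphic [DRS1, H1]. See [KMS] for curves and [H2] for unitarily invariant kernels. In general, biholomorphic varieties can have non-isomorphic algebras, even when they are embedded discs [SS].

A classification of noncommutative polynomial domain algebras by permutation and rescaling appears in [AL].

### New results

**Theorem 1.** *For arbitrary CNP Dirichlet series kernels $K,K'$, with $d,d'\le\infty$, the following are equivalent.*

1. *$M$ and $M'$ are isometrically isomorphic.*
2. *The coordinate permutation induced by some bijection $A\to A'$ maps $V$ onto $V'$.*
3. *$P=P'_{\theta,\lambda}$ for some monomial change.*
4. *For some monomial change, $w'_{\theta(n)}=\lambda(n)w_n$ for all $n\in S$.*

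By [ADS1, Theorem B], condition 2 says that the data have a "similar pattern" after a permutation. So Theorem 1 removes both hypotheses of [ADS2, Theorem B].

We write $\asymp$ for two-sided bounds with positive constants independent of $n$.

**Theorem 2.** *Suppose $K$ has finite rank; $d=\infty$ is allowed and $K'$ is arbitrary. Then $M$ and $M'$ are isomorphic as algebras if and only if, for some monomial change,*

$$w'_{\theta(n)}\asymp\lambda(n)w_n\qquad(n\in S).$$

*In that case they are similar as operator algebras.*

**Theorem 3.** *If $d,d'<\infty$, the following are equivalent.*

1. *$M$ and $M'$ are isomorphic as algebras.*
2. *$V$ and $V'$ are biholomorphic.*
3. *For some monomial change, $\{x\in\Lambda:P(x)=1\}=\{x\in\Lambda:P'_{\theta,\lambda}(x)=1\}$.*

Section 7 turns condition 3 into a factorization test.

Call $\ell\in\mathbb Z^A$ a *relation* if $\prod a^{\ell_a}=1$.

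**Theorem 4.** *Let $d=d'<\infty$. If a non-unitary automorphism of $\mathbb B_d$ maps $V$ onto $V'$, then:*

$(*)$ *every relation has $\sum_a\ell_a=0$, and some frequency occurs in no relation.*

*Conversely, if $(*)$ holds, then some non-unitary automorphism maps $V$ onto itself.*

Every monomial variety of [ADS2] comes from an integrally generated kernel, and such kernels violate $(*)$. So Theorems 1 and 4 contain [ADS2, Theorem A].

Substituting $z_i=p_i^{-s}$, with distinct primes $p_i$, turns any kernel $(1-\sum_{\alpha\neq0} b_\alpha z^\alpha\bar w^\alpha)^{-1}$ with $b_\alpha\ge0$, defined near $0\in\mathbb C^N$, into a Dirichlet series kernel of finite rank. Theorems 1 and 2 therefore classify these algebras as well. We do not settle the algebraic problem when both ranks are infinite.

## 2. Preliminaries

Since $1\in H$, we have $M\subseteq H$. Products of elements of $H$ are given by Dirichlet convolution.

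The weight $w_n$ is the sum of $b_{a_1}\cdots b_{a_j}$ over the ordered factorizations $n=a_1\cdots a_j$ with $a_i\in A$. Let $\mathcal F_n$ be the finite set of $k\in\mathbb Z_+^A$ with $\prod a^{k_a}=n$. Then

$$w_n=\sum_{k\in\mathcal F_n}\frac{|k|!}{k!}\,b^k,\qquad w_{nm}\ge w_nw_m. \tag{1}$$

The inequality follows by concatenating factorizations. Multiplication by $e_n$ is a weighted shift with squared weights $w_m/w_{nm}$, so

$$e_n\in M,\qquad\|e_n\|_M=w_n^{-1/2}.\tag{2}$$

Let $X$ be the set of multiplicative $\chi:S\to\mathbb C$ with $P(|\chi|^2)<1$. Equivalently, $\sum w_n|\chi(n)|^2<\infty$. For $f=\sum f_ne_n\in H$, the series $f(\chi)=\sum f_n\chi(n)$ converges absolutely, so evaluation at $\chi$ respects products.

The map $\chi\mapsto(\sqrt{b_a}\chi(a))_a$ identifies $X$ with the common zero set in the ball of the binomials

$$b^{-k/2}z^k-b^{-l/2}z^l\qquad(k,l\in\mathcal F_n,\ n\in S).$$

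On this set the kernel of $H$ is $(1-\langle z,z'\rangle)^{-1}$, and elements of $H$ are determined by their values on the half-plane. Hence this set is $V$. We identify $X$ with $V$ from now on.

We use two known results. Here $\delta_0$ is evaluation at $0\in V$.

**(F1)** Every isometric isomorphism $\Phi:M\to M'$ is implemented by a unitary $U:H\to H'$, that is, $U(fh)=\Phi(f)Uh$ for $f\in M$ and $h\in H$. See [DRS2, Theorems 4.5 and 5.9] for finite dimensions. For the general case see [SS, §4], placing both varieties in $\mathbb B_\infty$ with infinite codimension.

**(F2)** For a character $\rho$ of $M$, the following are equivalent: $\rho$ is weak-\* continuous; $\rho$ extends boundedly to $H$; $\|\delta_0|_{\ker\rho}\|<1$. See [AHMR, Lemma 4.1 and Proposition 4.2].

A character as in (F2) is evaluation at the point $\chi(n)=\rho(e_n)$ of $X$. Conversely, evaluations at points of $X$ are weak-\* continuous.

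**Lemma 5.** *Every algebra isomorphism $\Phi:M\to M'$ is bounded and has the form $\Phi f=f\circ F$ for a bijection $F:V'\to V$.*

*Proof.* Boundedness is automatic, since the algebras are commutative and semisimple. On bounded sets of multipliers, weak-\* convergence is pointwise convergence on the half-plane.

Fix $s$ in the half-plane of $K'$ and put $\rho(f)=(\Phi f)(s)$. Suppose $\rho$ is not weak-\* continuous. By (F2) there are $f_j\in\ker\rho$ with $\|f_j\|_M\le1$ and $\delta_0(f_j)>1-2^{-j}$. Let $h_k$ be the weak-\* limit of $f_{k+1}\cdots f_N$ as $N\to\infty$ along a fixed free ultrafilter.

Then $\delta_0(h_0)>0$ and $h_0=f_1\cdots f_kh_k$ for every $k$. So $\Phi h_0$ vanishes to infinite order at $s$ and is therefore zero. This contradicts injectivity.

Hence $\Phi$ is weak-\* continuous on bounded sets, and so weak-\* continuous by the Krein–Šmulian theorem. The same holds for $\Phi^{-1}$. Now apply (F2). ∎

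## 3. Proof of Theorem 1

Conditions 3 and 4 are equivalent because $\sum w_ne_n=(1-P)^{-1}$. Under 3, the formula $\chi'(\theta(n))=\chi(n)\lambda(n)^{-1/2}$ gives the coordinate permutation in 2. Clearly 2 implies 1.

It remains to prove that 1 implies 4. We show that a Gram–Schmidt process respects multiplication, and then pass to a limit. The limiting step is the mechanism behind the convergence of the QR algorithm.

Call a linear map $L$ between our Hilbert spaces *admissible* if

$$fg=hk\quad\Longrightarrow\quad (Lf)(Lg)=(Lh)(Lk),$$

where the products are formal Dirichlet series. Compositions of admissible maps are admissible.

Take $U$ from (F1). By Lemma 5, $Uf=(U1)\,(f\circ F)$ for $f\in M$, and hence for all $f\in H$ by density. So $U$ is admissible, and likewise $U^*$. For $t>0$, the injective positive contraction $D_te'_m=m^{-t}e'_m$ on $H'$ is also admissible.

**Step 1: the Gram–Schmidt basis is multiplicative.** Fix $t>0$. The operators $C=D_tU$ and $G=C^*C=U^*D_{2t}U$ are admissible, and $\langle Gf,g\rangle$ is an inner product on $H$.

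Order $S$ as a set of integers. For each $n\in S$ there is a unique Dirichlet polynomial

$$p_n=e_n+\text{lower terms}$$

in $H$ with $\langle Gp_n,e_k\rangle=0$ for all $k<n$. Thus $p_1=1$, and for some $\beta_n>0$,

$$Gp_n=\beta_ne_n+\text{higher terms},\qquad \|Cp_n\|^2=\langle Gp_n,e_n\rangle=\beta_n/w_n .$$

Admissibility gives $G(p_np_m)\,Gp_1=Gp_n\,Gp_m$. Comparing lowest terms,

$$G(p_np_m)=\frac{\beta_n\beta_m}{\beta_1}\,e_{nm}+\text{higher terms}.$$

Also $p_np_m=e_{nm}+$ lower terms. By uniqueness,

$$p_np_m=p_{nm},\qquad\beta_n\beta_m=\beta_{nm}\beta_1 .$$

The vectors $u_n^t=Cp_n/\|Cp_n\|$ are the orthonormalization of $(Ce_n)_{n\in S}$. Since $C$ is admissible, $Cp_n\,Cp_m=Cp_{nm}\,Cp_1$. Therefore

$$u^t_n\,u^t_m=\Big(\frac{w_nw_m}{w_{nm}}\Big)^{1/2}u^t_{nm}\,u^t_1 .\tag{3}$$

**Step 2: the limit $t\to\infty$.** The *order* of a nonzero Dirichlet series is the least index with a nonzero coefficient. Put $E_n=\operatorname{span}\{Ue_k:k\le n\}$. By Gaussian elimination, choose vectors $g_n$ inductively so that $(g_k)_{k\le n}$ is a basis of $E_n$ and the orders $\theta(n)$ of the $g_n$ are distinct. Every nonzero element of $E_n$ then has order $\theta(k)$ for some $k\le n$.

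The injection $\theta:S\to S'$ is onto. Indeed, let $m\in S'$. The dense subspace $\bigcup E_n$ projects onto the finite-dimensional space $\operatorname{span}\{e'_j:j\le m\}$, and a vector that projects to $e'_m$ has order $m$.

Scale $g_n$ so that its lowest term is the unit vector $v_n=(w'_{\theta(n)})^{1/2}e'_{\theta(n)}$. Then $\theta(n)^tD_tg_n\to v_n$ in norm. The $v_n$ are orthonormal, and orthonormalization is continuous on finite linearly independent families. So the orthonormalization of $(\theta(n)^tD_tg_n)_n$ converges termwise to $(v_n)_n$.

This sequence spans the same flag $(D_tE_n)_n$ as $(Ce_n)_n$. Hence there are unimodular numbers $\omega_n^t$ with $\omega_n^tu_n^t\to v_n$.

Each coefficient of a product of two Dirichlet series depends on only finitely many coefficients of the factors. So we may pass to the limit in (3), along a sequence on which the four phases converge. This gives

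$$v_nv_m=\omega\Big(\frac{w_nw_m}{w_{nm}}\Big)^{1/2}v_{nm}v_1,\qquad|\omega|=1 .$$

Comparing indices gives $\theta(n)\theta(m)=\theta(nm)\theta(1)$. Taking $n=m=\theta^{-1}(1)$ shows that $\theta(1)=1$, so $\theta$ is a monoid isomorphism. Comparing moduli of coefficients now shows that $\lambda(n)=w'_{\theta(n)}/w_n$ is multiplicative. This is condition 4. ∎

## 4. Reduction to monomial maps

Conjugacy of tori is a classical tool for Reinhardt domains [Su, Sh], and it is also used in [ADS2]. We need the conjugating element to lie in the group generated by the tori.

**Lemma 6.** *Let $\Omega$ be a connected complex manifold whose points are separated by bounded holomorphic functions. Let $T_1,T_2\subseteq\operatorname{Aut}(\Omega)$ be compact tori. Then there is a finite product $g$ of elements of $T_1\cup T_2$ such that $gT_2g^{-1}$ commutes elementwise with $T_1$.*

*Proof.* The manifold is Kobayashi hyperbolic, so $\operatorname{Aut}(\Omega)$ is a Lie group [Ko, §5.4]. The subgroup $G$ generated by $T_1$ and $T_2$ is arcwise connected. By Yamabe's theorem [Y] it is a connected immersed Lie subgroup. Such subgroups are weakly embedded, so $T_1$ and $T_2$ are compact tori in the Lie topology of $G$.

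In a connected Lie group, every compact subgroup lies in a maximal compact subgroup, and the maximal compact subgroups are connected and conjugate [Ho, Ch. XV]. Maximal tori of a compact connected Lie group are conjugate. So a $G$-conjugate of $T_2$ lies in a torus containing $T_1$. ∎

Assume $r<\infty$. The zero-free multiplicative functions on $S$ form the group $\operatorname{Hom}(\Gamma,\mathbb C^*)\cong(\mathbb C^*)^r$. If $n_1,\dots,n_q\in S$ generate $\Gamma$, then

$$\chi\text{ is zero-free}\iff\chi(n_1\cdots n_q)\ne0,\tag{4}$$

because each $n\in S$ satisfies an identity $n\prod n_i^{k_i}=\prod n_i^{l_i}$ with $k_i,l_i\geq0$.

Let $\Omega_0$ be the interior of $X\cap(\mathbb C^*)^r$ in $(\mathbb C^*)^r$. It is a logarithmically convex Reinhardt set, hence connected. The torus $T=\operatorname{Hom}(\Gamma,\mathbb T)$ acts on $X$ by multiplication, and so acts on $M$ by isometric automorphisms. Its joint eigenspaces in $M$ are the lines $\mathbb Ce_n$.

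**Lemma 7.** *Let $Y$ be a connected complex manifold of dimension $N$. Let $y\mapsto\chi_y\in X$ be injective, with each $\chi_y(n)$ holomorphic in $y$. Then $N\le r$. If $N=r$, then $\chi_y\in\Omega_0$ for a dense set of $y$.*

*Proof.* The set $S_0=\{n:\chi_y(n)\not\equiv0\}$ is a submonoid that contains every divisor in $S$ of each of its elements. Let $\Gamma_0$ be the group it generates, of rank $r_0\le r$. By (4) applied to $S_0$, the function $\chi_y$ is zero-free on $S_0$ for $y$ in a dense open set $Y_0$. We obtain a holomorphic injection $Y_0\to(\mathbb C^*)^{r_0}$, so $N\le r_0$.

If $N=r$, then $r_0=r$. For each $n\in S$ there are then $j\ge1$ and $m\in S_0$ with $n^jm\in S_0$. Thus $S_0=S$. The injection is an open map, so its image lies in $\Omega_0$. ∎

For a kernel of any rank $r\leq\infty$, such families exist for every finite $N\le r$. Choose $p$-adic valuations $\xi_1,\dots,\xi_N$ that are linearly independent on $S$, and put

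$$\chi_y(n)=n^{-\sigma_0}\exp\Big(-\sum_i y_i\xi_i(n)\Big)\tag{5}$$

for $y$ in a small ball in $\{\operatorname{Re}y_i>0\text{ for all }i\}$. Every $f\in H$ is holomorphic along this family. In particular $\Omega_0\ne\emptyset$ when $r<\infty$.

### Proof of Theorem 2

Suppose the weights are comparable. Then $e_n\mapsto\lambda(n)^{1/2}e'_{\theta(n)}$ is a bounded invertible map $H\to H'$ that respects products. It implements a similarity of $M$ onto $M'$.

Conversely, let $\Phi f=f\circ F$ be an isomorphism. Apply Lemma 7 to the images under $F$ of the families (5) for $K'$. This gives $r'\le r$, and then $r'=r$ by symmetry.

We construct a manifold that depends only on the algebra $M$. Give $X$ the metric inherited from the dual space $M^*$. Then $F$ is a homeomorphism. The distance from $\chi$ to $\psi$ is at most $(\sum w_n|\chi(n)-\psi(n)|^2)^{1/2}$. Hence $X$ is separable, and the isometric action of $T$ on $X$ is continuous.

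Each function $\chi\mapsto\chi(n)$ is continuous, so $\Omega_0$ is open in $X$ by (4). On $\Omega_0$, the unit ball of $M$ is a bounded family of holomorphic functions, and is therefore equicontinuous. So the metric induces the usual topology on $\Omega_0$.

Call an open set $O\subseteq X$ a *chart* if some $f_1,\dots,f_r\in M$ map it homeomorphically onto a ball in $\mathbb C^r$, and every element of $M$ is holomorphic in these coordinates. Charts are mutually compatible, so their union $\Omega$ is a complex manifold.

The manifold $\Omega$ contains $\Omega_0$, since $r$ multiplicatively independent monomials give local coordinates there. By Lemma 7, $\Omega_0$ is dense in $\Omega$, so $\Omega$ is connected. The algebra $M$ separates its points, and elements of $M$ are determined by their restrictions to $\Omega$. By construction, $T$ preserves $\Omega$, and $F$ restricts to a biholomorphism $\Omega'\to\Omega$.

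Apply Lemma 6 to $T$ and $FT'F^{-1}$. Each element of these two tori induces an automorphism of $M$, and hence so does $g$. Replacing $F$ by $gF$, we may assume that the two tori commute.

Commuting actions preserve each other's joint eigenspaces. So each line $\mathbb C\Phi(e_n)$ is $T'$-invariant, and equals some $\mathbb Ce'_m$. The same holds for $\Phi^{-1}$. Thus

$$e_n\circ F=c(n)\,e'_{\theta(n)}\tag{6}$$

for a monoid isomorphism $\theta$ and a zero-free multiplicative function $c$. Since $\Phi$ and $\Phi^{-1}$ are bounded, (2) gives $w'_{\theta(n)}\asymp|c(n)|^2w_n$. ∎

### Proof of 1 ⇒ 2 ⇒ 3 in Theorem 3

By Lemma 5, an isomorphism gives a bijection $F:V'\to V$. The coordinates of $F$ and $F^{-1}$ lie in $H'$ and $H$, so they are restrictions of Drury–Arveson functions. Hence 1 implies 2.

Now let $F:V'\to V$ be any biholomorphism. The set $V$ is open in the affine variety with coordinate ring $\mathbb C[S]=\operatorname{span}\{e_n\}$. This ring is an integral domain, so the variety is irreducible. Its Zariski open subset $(\mathbb C^*)^r$ is therefore dense in the usual topology.

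So $\Omega_0$ is a connected dense set of regular points of $V$, and $V_{\rm reg}$ is connected. Apply Lemma 6 on $V_{\rm reg}$. The element $g$ is a product of automorphisms of $V$, so we may again assume that $T$ and $FT'F^{-1}$ commute.

Let $f\neq0$ be holomorphic on $V$ and a joint eigenvector of $T$. Near $0$ it is the restriction of a convergent power series. Averaging this series against the eigencharacter shows that $f$ is a multiple of a single $e_n$, $n\in S$, near $0$. By the identity theorem on $\Omega_0$ and density, this holds on all of $V$.

So (6) follows as before. It says that $F\chi'=c\cdot(\chi'\circ\theta)$. Put $\lambda=|c|^2$. Since $F(X')=X$, we get $\{P<1\}=\{P'_{\theta,\lambda}<1\}$ in $\Lambda$.

For $x\in\Lambda$, consider the *scaling orbit* $x_t(n)=x(n)n^t$, $t\in\mathbb R$. Along it, any finite symbol increases from $0$ to $\infty$ with positive derivative. Hence the sets $\{P<1\}$ and $\{P=1\}$ determine each other, and 3 follows. ∎

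## 5. The level set determines the weights

The implication 3 ⇒ 1 in Theorem 3 follows from Theorem 2 and the next result.

**Theorem 8.** *Let $P=\sum_{a\in A}b_ae_a$ and $Q=\sum_{a\in A'}c_ae_a$ be finite symbols whose frequencies generate the same monoid $S$. If $\{P=1\}=\{Q=1\}$ in $\Lambda$, then their weights satisfy $w^P_n\asymp w^Q_n$ on $S$.*

The estimate must be uniform over all of $S$, including near its faces. We prove it by comparing the sums (1) term by term. The comparison uses the standard devices of exponential tilting and Poissonization, together with the rounding argument from integer programming [CGST].

Write $\pi_\mu(k)=e^{-\mu}\mu^k/k!$, with $\pi_0(0)=1$.

**Lemma 9.** *Let $R\ge1$, $B\ge0$ and $\varepsilon=1/(2R)$. Suppose $\mu,\nu>0$ and $R^{-1}\le\nu/\mu\le R$. Let $k\in\mathbb Z_+$ and $y=\nu+\varepsilon(k-\mu)$. If $j$ is an integer in the closed interval between $k$ and $y$, and $|j-y|\le B$, then*

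$$\pi_\mu(k)\le C\,\pi_\nu(j),$$

*where $C$ depends only on $R$ and $B$.*

*Proof.* Note that $\nu/2\le y\le\nu+\varepsilon k$. In particular $j\ge0$.

*Case $\nu\le\frac12$.* Here $y\le(k+1)/2$, so $j\le k$ and $k-j\ge(k-1)/2-B$. Since $\mu\le R$,

$$\frac{\pi_\mu(k)}{\pi_\nu(j)}=e^{\nu-\mu}\Big(\frac\mu\nu\Big)^j\mu^{k-j}\frac{j!}{k!}\le\frac{e\,R^k}{(k-j)!}.$$

The right side is bounded.

*Case $\nu>\frac12$.* Put $D(x,\mu)=x\log(x/\mu)-x+\mu\geq0$. By Stirling's formula, $\pi_\mu(k)$ is comparable to $(1+k)^{-1/2}e^{-D(k,\mu)}$, with absolute constants.

The function $D$ is convex and positively homogeneous, hence subadditive. Since

$$(y,\nu)=(\nu-\varepsilon\mu)(1,1)+\varepsilon(k,\mu),$$

we get $D(y,\nu)\le\varepsilon D(k,\mu)$. We also have the identity

$$D(j,\nu)=D(y,\nu)+(j-y)\log(y/\nu)+D(j,y).$$

Put $u=k/\mu$. Then $\frac12\le y/\nu\le1+u$, and $D(j,y)\le(j-y)^2/y\le4B^2$. Therefore

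$$D(j,\nu)\le\tfrac12D(k,\mu)+B\log(2+u)+4B^2 .$$

Let $h(u)=u\log u-u+1$, so that $D(k,\mu)=\mu h(u)$. Using $j\le R\mu+k+B$, we obtain

$$\frac{\pi_\mu(k)}{\pi_\nu(j)}\le C\Big(1+\frac\mu{1+k}\Big)^{1/2}(2+u)^Be^{-\mu h(u)/2}.$$

For $u\le\frac12$, this is at most a constant times $(1+\mu)^{1/2}e^{-\mu h(1/2)/2}$. For $u>\frac12$, we use $\mu\ge1/(2R)$ to bound it by a constant times $(2+u)^Be^{-h(u)/(4R)}$. Both expressions are bounded. ∎

### Proof of Theorem 8

**Step 1: we may assume $A=A'$.** Write $\preceq$ for the coefficientwise order, and put $W_P=(1-P)^{-1}$. Define

$$J=\{n\in S:n\le\max(A\cup A')\},\qquad I=(A'\cup\{1\})\cdot J .$$

Every $m\in I\setminus\{1\}$ has the form $am_1$ with $a\in A$ and $m_1\in I$. Indeed, since $A'\subseteq J$, we can write $m=a'j$ with $a'\in A'\cup\{1\}$ and $1\ne j\in J$. Now remove a factor $a\in A$ from $j$.

Let $E=\sum_{m\in I\setminus\{1\}}m^{-\sigma}e_m$. For large $\sigma$,

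$$E\preceq\tfrac12P(1+E),\qquad EW_P\preceq\tfrac12W_P .$$

The first inequality holds once $b_aa^\sigma\ge2$ for all $a\in A$. The second follows from $w^P_me_mW_P\preceq W_P$, which is the inequality in (1).

Thus $\widetilde P=P(1+E)-E$ is a symbol, with frequency set

$$A\cdot I=\big((A\cup\{1\})\cdot(A'\cup\{1\})\cdot J\big)\setminus\{1\}.$$

Since $1-\widetilde P=(1-P)(1+E)$, it has the same level set as $P$. Moreover $W_P=W_{\widetilde P}+EW_{\widetilde P}$. This gives first $W_{\widetilde P}\preceq W_P$, and then $\frac12W_P\preceq W_{\widetilde P}$.

The displayed frequency set is symmetric in $A$ and $A'$. So the same construction for $Q$ reduces us to the case $A=A'$.

**Step 2: rounding.** Let $\mathcal L$ be the space of $v\in\mathbb R^A$ such that $\sum v_a\xi(a)=0$ for all additive $\xi:S\to\mathbb R$. This is a rational subspace, and its integer points are the relations.

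There is a constant $B$ with the following property: for every $v\in\mathcal L$ there is a relation $\ell$ such that each $\ell_a$ lies between $0$ and $v_a$, and $|\ell_a-v_a|\le B$.

To see this, note that the intersection of $\mathcal L$ with each closed orthant is a cone generated by finitely many integer vectors $g_i$. Write $v=\sum t_ig_i$ with $t_i\ge0$, and take $\ell=\sum\lfloor t_i\rfloor g_i$.

**Step 3: tilting.** Fix $n\in S\setminus\{1\}$. All constants below are independent of $n$.

Let $\Delta$ be the pointwise closure of $\{P<1\}=\{Q<1\}\subseteq\Lambda$ among the nonnegative multiplicative functions. It is compact. Choose $x\in\Delta$ maximizing $x(n)$, so that $x(n)>0$. Put $p_a=b_ax(a)$ and $q_a=c_ax(a)$.

Suppose $\xi$ is real and additive, and $P(xe^\xi)<1$. Approximating $x$ by elements of $\Lambda$ shows that $xe^\xi\in\Delta$, and so $\xi(n)\le0$.

Taking $\xi$ to be a small positive multiple of $\log$ shows that $P(x)=1$. Taking small multiples of a general $\xi$ shows that $\sum p_a\xi(a)<0$ implies $\xi(n)\le0$. So these two linear functionals of $\xi$ are proportional. The same argument applies to $Q$. Hence there are $\tau,\tau'\ge0$ such that

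$$\sum_a p_a=\sum_a q_a=1,\qquad \xi(n)=\tau\sum_a p_a\xi(a)=\tau'\sum_a q_a\xi(a)\quad\text{for all }\xi.$$

Equivalently,

$$k\equiv\tau p\equiv\tau'q\pmod{\mathcal L}\qquad(k\in\mathcal F_n).\tag{7}$$

Let $L=\log_2\max A$. Taking $\xi=\log_2$ shows that $\tau$, $\tau'$ and all $|k|$ with $k\in\mathcal F_n$ lie in $[L^{-1}\log_2n,\ \log_2n]$.

**Step 4: Poissonization.** Put $\Pi_\mu(k)=\prod_a\pi_{\mu_a}(k_a)$. Since $\Pi_{tp}(k)=e^{-t}t^{|k|}p^k/k!$, formula (1) gives

$$x(n)w_n^P=\sum_{k\in\mathcal F_n}\int_0^\infty\Pi_{tp}(k)\,dt,\qquad x(n)w_n^Q=\sum_{k\in\mathcal F_n}\int_0^\infty\Pi_{tq}(k)\,dt.\tag{8}$$

Under the probability density $e^{-t}t^{|k|}/|k|!$, the mean of $t$ is $|k|+1$ and the mean of $1/t$ is $1/|k|$. By Markov's inequality, at least half of the mass lies in $[|k|/4,\,8|k|]$. With $\mathcal I=[1/(4L),8L]$, it follows that

$$x(n)w_n^P\le2\tau\int_{\mathcal I}\sum_{k\in\mathcal F_n}\Pi_{s\tau p}(k)\,ds.\tag{9}$$

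**Step 5: comparison.** Put

$$R=32L^3\max_a\max(b_a/c_a,\ c_a/b_a),\qquad\varepsilon=1/(2R).$$

For $s\in\mathcal I$, let

$$s'=1-\varepsilon+\varepsilon s\in\mathcal I,\qquad\mu=s\tau p,\qquad\nu=s'\tau'q.$$

Then $R^{-1}\le\nu_a/\mu_a\le R$ whenever $x(a)>0$.

For $k\in\mathcal F_n$, put $y=\nu+\varepsilon(k-\mu)$. Its coordinates are nonnegative. By (7),

$$y\equiv(s'+\varepsilon-\varepsilon s)k=k\pmod{\mathcal L}.$$

Step 2, applied to $y-k$, gives $j=j(k)\in\mathcal F_n$ such that each $j_a$ lies between $k_a$ and $y_a$, and $|j_a-y_a|\le B$.

If $x(a)=0$, then $k_a=0$ because $x(n)>0$. Also $\mu_a=\nu_a=j_a=0$, so this coordinate contributes the factor $1$ on both sides. Lemma 9 applies to all other coordinates. Hence $\Pi_\mu(k)\le C\,\Pi_\nu(j(k))$.

The vector $j(k)$ determines each $k_a$ to within $B/\varepsilon$. So the map $k\mapsto j(k)$ is at most $(1+2B/\varepsilon)^{|A|}$-to-one, and

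$$\sum_{k\in\mathcal F_n}\Pi_{s\tau p}(k)\le C'\sum_{j\in\mathcal F_n}\Pi_{s'\tau'q}(j).$$

Insert this in (9), substitute $t=s'\tau'$, and use (8). We get

$$w_n^P\le\frac{2C'\tau}{\varepsilon\tau'}\,w_n^Q\le\frac{2C'L}{\varepsilon}\,w_n^Q .$$

The reverse bound follows by symmetry. This proves Theorem 8 and completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

Let $\phi$ be a non-unitary automorphism with $\phi(V)=V'$, so that $\phi(0)\ne0$. The flow $z_a\mapsto a^{it}z_a$, $a\in A'$, preserves $V'$ and fixes only $0$. Its conjugate by $\phi$ preserves $V$ and moves $0$. Like every generator of a flow of ball automorphisms, its generator has the form

$$Z(z)=v+Nz-\langle z,v\rangle z,\qquad N^*=-N.$$

Here $v\ne0$. Since the flow preserves $V$, the field $Z$ induces a derivation of $\mathbb C[S]$. Using $z_n=\sqrt{b_n}\,e_n$, we have for $n\in A$

$$Ze_n=\frac{v_n}{\sqrt{b_n}}+\sum_{m\in A}N_{n,m}\sqrt{\frac{b_m}{b_n}}\,e_m-\sum_{m\in A}\bar v_m\sqrt{b_m}\,e_{mn}.\tag{10}$$

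Fix $a$ with $v_a\ne0$. For $n\in S$, define two functions:

* $\xi(n)$ is the coefficient of $e_{n/a}$ in $Ze_n$, divided by $v_a/\sqrt{b_a}$. It is zero if $n/a\notin S$.
* $\eta(n)$ is the coefficient of $e_{an}$ in $Ze_n$, divided by $-\bar v_a\sqrt{b_a}$.

Both are additive by the Leibniz rule, and $\xi(a)=1$. Writing $n=a^jm$ with $m\in S$ and $m/a\notin S$ gives $\xi(n)=j\ge0$.

For $n\in A$, formula (10) and the identity $N_{n,an}=-\overline{N_{an,n}}$ give

$$\eta(n)=\begin{cases}1,&an\notin A,\\[2pt] 1+\xi(an)\dfrac{b_{an}}{b_ab_n},&an\in A.\end{cases}$$

So $\eta\ge1$ on $A$. Suppose that $an\in A$ for some $n\in A$, and take the largest such $n$. Then $a^2n\notin A$, so

$$1=\eta(an)=\eta(a)+\eta(n)\ge2,$$

a contradiction.

Therefore $\eta=1$ on $A$, and (10) gives $\xi=0$ on $A\setminus\{a\}$. Applying $\eta$ and $\xi$ to a relation $\ell$ yields $\sum_n\ell_n=0$ and $\ell_a=0$. This is $(*)$.

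Conversely, assume $(*)$, and let $a$ occur in no relation. Then $V$ is defined by homogeneous binomials that do not involve $z_a$. The Möbius involution exchanging $0$ with a nonzero point of the $z_a$-axis multiplies all other coordinates by a common factor. So it preserves $V$. ∎

## 7. A factorization test and examples

Let $d<\infty$. After choosing a basis of $\Gamma$, the symbol $P$ is a real Laurent polynomial on $\Lambda\cong(0,\infty)^r$. The hypersurface $\{P=1\}$ meets each scaling orbit exactly once, transversally. So it is connected, and $dP\neq0$ on it.

It follows that the zero sets in $\Lambda$ of the irreducible real factors of $1-P$ are disjoint. By connectedness, exactly one of them is nonempty. Call the corresponding factor the *principal factor* of $1-P$. It is defined up to a unit.

**Corollary 10.** *Let $d,d'<\infty$.*

1. *$M\cong M'$ if and only if, for some monomial change, $1-P$ and $1-P'_{\theta,\lambda}$ have the same principal factor.*
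2. *If $1-P$ and $1-P'$ are irreducible and $M\cong M'$, then $M$ and $M'$ are isometrically isomorphic.*
3. *$M\cong\mathcal M_r$ if and only if $S$ is free on generators $n_1,\dots,n_r$ and $1-P(x)$ is divisible by $1-\sum c_ix(n_i)$ for some $c_i>0$.*

*Proof.* Coprime polynomials in $r$ variables cannot both vanish on a real manifold of dimension $r-1$. So part 1 restates Theorem 3.

In part 2, the polynomials $1-P$ and $1-P'_{\theta,\lambda}$ differ by a constant times a monomial. Both have lowest term $1$ as Dirichlet polynomials, so they are equal, and Theorem 1 applies.

Part 3 is part 1 with $A'$ a set of $r$ primes. ∎

Only finitely many $\theta$ need to be tested, because $\theta$ matches the irreducible elements of $S$ with those of $S'$.

McCarthy and Shalit asked whether $M\cong\mathcal M_r$ for integrally generated kernels; see [ADS1, Question 2], where counterexamples were found. Part 3 determines exactly when the answer is yes.

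In the following examples, $x$ and $y$ are the variables corresponding to the primes $2$ and $3$.

**Example A.** Let $P=\frac12(x+y)+\frac12(x+y)^2$, with $A=\{2,3,4,6,9\}$. Then

$$1-P=(1-x-y)\big(1+\tfrac12(x+y)\big).$$

So $M\cong\mathcal M_2$. By Theorem 1, there is no isometric isomorphism.

**Example B.** Let $P=x^2+y+xy$, with $A=\{4,3,6\}$. This kernel is not integrally generated. Its variety is the Whitney umbrella $z_6^2=z_4z_3^2$, whose singular line reaches the sphere. Let $P'=x^2+\frac12y+\frac32xy+\frac12y^2$, which has the same monoid. Then

$$1-P=(1-x-y)(1+x),\qquad1-P'=(1-x-y)\big(1+x+\tfrac12y\big).$$

So $M$ and $M'$ are isomorphic, but not isometrically isomorphic.
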